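\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}(R)}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}(R)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pd}{pd}

\begin{document}
\title{A test for uniform dominance of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D07, 13D09}
\keywords{(uniformly) dominant ring, singularity category, stable cohomology, syzygy}

\begin{abstract}
We give a partial answer to the question of whether a dominant local ring is uniformly dominant. Suppose that, in the singularity category, the residue field splits off from each nonzero object after tensoring with some perfect complex. We prove that one perfect complex then works for all objects, so that the ring is uniformly dominant. The hypothesis can be tested on a single explicit complex, and it holds exactly when a certain linear system over the Ext algebra is solvable in stable cohomology but not in ordinary cohomology.
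\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\m,k)$ is a commutative Noetherian local ring which is not regular, and modules are finitely generated. We write $\Db$ for the bounded derived category and $\Dsg$ for its quotient by the perfect complexes. The symbol $\otimes$ stands for the derived tensor product over $R$.

Takahashi \cite{T1} calls $R$ \emph{dominant} if $k$ lies in the thick subcategory generated by any nonzero object of $\Dsg$. This is the local condition behind his classification of thick subcategories. In \cite{T2} he calls $R$ \emph{uniformly dominant} if the number of extensions needed to build $k$ has a bound independent of the object, and he uses such bounds to estimate Orlov spectra. His basic examples are the following.

\begin{thm}[\cite{T2}]
Burch rings, and local rings whose maximal ideal is quasi-decomposable, are uniformly dominant.
\end{thm}

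These rings had first been shown to be dominant, using results on direct summands of syzygies from \cite{DKT,NT}. One is led to ask whether the uniform bound is automatic.

\begin{ques}\label{q}
Is every dominant local ring uniformly dominant?
\end{ques}

We do not settle Question \ref{q} in full. We answer it affirmatively whenever dominance is witnessed by tensor products with perfect complexes, and we characterize the rings for which this happens. There is no restriction on the depth, the characteristic or the defining equations of $R$.

To state the result, set $E=\Ext_R^*(k,k)$. This algebra contains a homogeneous element $\zeta$ of positive degree which is neither a left nor a right zerodivisor; see \ref{zeta}. Fix one, let $z$ be its degree, and define $M_\zeta$ by an exact triangle
\[
M_\zeta\longrightarrow k\xrightarrow{\ \zeta\ }k[z]\longrightarrow M_\zeta[1].
\]
We call a complex \emph{semisimple} if it is isomorphic in $\Db$ to a finite direct sum of shifts of $k$.

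\begin{thm}\label{main}
The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item For each nonzero $X\in\Dsg$ there is a perfect complex $Q$ such that $k$ is a direct summand of $Q\otimes X$ in $\Dsg$.
\item Either $M_\zeta$ is perfect, or $k$ is a direct summand of $Q\otimes M_\zeta$ in $\Dsg$ for some perfect complex $Q$.
\item There are an exact triangle $K'\to W\to K''\to K'[1]$ in $\Db$ with $K',K''$ semisimple, and a nonzero morphism $k\to W$ which factors through a perfect complex.
\item There are a perfect complex $Q$ and an integer $n_0$ such that, for every module $N$ with $\pd_RN=\infty$ and every $n\ge n_0$, a shift of $k$ is a direct summand of $Q\otimes\Omega^nN$ in $\Db$.
\end{enumerate}
When they hold, $R$ is uniformly dominant.
\end{thm}

Condition (i) implies that $R$ is dominant, but it places no bound on the complexes $Q$. Condition (ii) concerns only one object. Condition (iii) should be compared with Martsinkovsky's theorem \cite{M} that no nonzero morphism from $k$ to a semisimple complex factors through a perfect complex; see also the study of stable cohomology by Avramov and Veliche \cite{AV}. Thus (iii) says that Martsinkovsky's theorem fails after one extension.

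Taking for $Q$ a sum of shifts of $R$ gives a statement about modules.

\begin{cor}\label{cor}
Suppose that, for each module $N$ of infinite projective dimension, some syzygy of $k$ is a direct summand of a finite direct sum of syzygies of $N$. Then $R$ is uniformly dominant. If $M_\zeta$ is not perfect, it suffices to assume this for one module $N$ which is isomorphic in $\Dsg$ to a shift of $M_\zeta$.
\end{cor}

Section 2 contains definitions, a reformulation of condition (iii), and examples. In Section 3 we prove the implication (iii)$\Rightarrow$(iv). Its main ingredient is Proposition \ref{factor}, which factors a fixed morphism out of $k$ through the high syzygies of an arbitrary module. In Section 4 we prove (ii)$\Rightarrow$(iii) and complete the proof of Theorem \ref{main}.

\section{Definitions and examples}

Complexes are graded homologically, so $k[n]$ lies in degree $n$. Syzygies are taken in minimal free resolutions, and $F_{\le n}$ denotes the subcomplex of $F$ consisting of the terms of degree at most $n$. Morphisms are taken in the derived category unless $\Dsg$ is mentioned.

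\begin{chunk}\label{level}(\textbf{Uniform dominance} \cite{T2})
For an object $X$ of $\Dsg$, let $\langle X\rangle_1$ consist of the direct summands of finite direct sums of shifts of $X$. Let $\langle X\rangle_{r+1}$ consist of the direct summands of the objects $Y$ which fit into an exact triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\langle X\rangle_r$ and $Y''\in\langle X\rangle_1$. The ring $R$ is uniformly dominant if there is an $r$ such that $k\in\langle X\rangle_r$ for all $X\neq0$.

If $Q$ is a complex of free modules with $r$ nonzero terms, then filtering it by the subcomplexes $Q_{\le i}$ shows that $Q\otimes X\in\langle X\rangle_r$.
\end{chunk}

\begin{chunk}\label{standard}
We use three standard facts about the singularity category.
\begin{enumerate}[\rm(a)]
\item A morphism of $\Db$ becomes zero in $\Dsg$ if and only if it factors through a perfect complex.
\item Each module $N$ is isomorphic in $\Dsg$ to $(\Omega^nN)[n]$ for all $n\ge0$.
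\item Each nonzero object of $\Dsg$ is isomorphic to a shift of a module of infinite projective dimension.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{zeta}(\textbf{The element $\zeta$})
The algebra $E$ is the universal enveloping algebra of the homotopy Lie algebra $\pi^*(R)$, and $\pi^2(R)\ne0$ because $R$ is not regular; see \cite[\S\S7.3, 10.1, 10.2]{A}. By the Poincar\'e--Birkhoff--Witt theorem, a nonzero $\zeta\in\pi^2(R)$ generates a polynomial subalgebra, over which $E$ is free on either side. Such a $\zeta$ is therefore neither a left nor a right zerodivisor. We also use that $E^n\ne0$ for all $n\ge0$.
\end{chunk}

\begin{rem}\label{linear}
Condition (iii) of Theorem \ref{main} is a statement about linear equations. Write $W$ as the cone of a morphism $B\colon K''[-1]\to K'$, which is a matrix over $E$. A morphism $v\colon k\to K'$ is a column over $E$. The composite $k\to K'\to W$ vanishes in $\Db$, respectively in $\Dsg$, exactly when the equation $By=v$ has a solution in that category.

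By Martsinkovsky's theorem, any morphism as in (iii) becomes zero in $K''$, and hence comes from such a $v$. So (iii) holds if and only if some finite graded system $By=v$ over $E$ is solvable in the stable cohomology algebra $\bigoplus_n\Hom_{\Dsg}(k,k[n])$ but not in $E$.
\end{rem}

\begin{eg}
Each of the following assumptions implies condition (iii).
\begin{enumerate}[\rm(1)]
\item The map $\Ext_R^*(k,R)\to\Ext_R^*(k,R/\m^2)$ is nonzero. Take for $W$ a shift of $R/\m^2$.

\item Some nonzero perfect complex $P$ is an extension of two semisimple complexes. Its homology has finite length, so $k$ embeds in its top homology module. This gives a nonzero morphism from $k$ to a shift of $P$, which we take for $W$.

\item The module $k$ is a direct summand of $\Omega^nk$ for some $n\ge1$. Let $u$ be the composite $k\to(\Omega^nk)[n]\to k[n]$. It has a right inverse in $\Dsg$. It has none in $\Db$, since $\Hom(k[n],k)=0$. Apply Remark \ref{linear} to the equation $uy=1$.
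\end{enumerate}
\end{eg}

\section{Building the residue field from an arbitrary module}

We start with a way of turning a nonzero cohomology class into a direct summand.

\begin{lem}\label{summand}
Let $F$ be the minimal free resolution of $k$, let $0\le j\le d$, and set $G=F_{\le d}$. If a nonzero morphism $u\colon k\to k[j]$ factors through $X\in\Db$, then $k[j]$ is a direct summand of $X\otimes G$.
\end{lem}

\begin{proof}
Under the adjunction
\[
\Hom_{\mathsf D(R)}(k,k[j])\cong\Hom_{\mathsf D(k)}(k\otimes k,k[j])\cong\Hom_k(\HH_j(k\otimes k),k),
\]
the morphism $u$ corresponds to $\HH_j(u\otimes k)$. Hence this map is nonzero.

The augmentation $G\to k$ induces isomorphisms $\HH_i(k\otimes G)\cong\HH_i(k\otimes k)$ for $i\le d$. Therefore $\HH_j(u\otimes G)\ne0$.

As $G$ is minimal, the source $k\otimes G$ and the target $k[j]\otimes G$ of $u\otimes G$ are semisimple. So there are an inclusion of a summand and a projection onto a summand for which
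\[
k[j]\longrightarrow k\otimes G\xrightarrow{\ u\otimes G\ }k[j]\otimes G\longrightarrow k[j]
\]
is nonzero in homology. This composite is an isomorphism, and it factors through $X\otimes G$.
\end{proof}

In the next result the bound on $n$ does not depend on $N$.

\begin{prop}\label{factor}
Let $P$ be a bounded complex of free modules with $P_i=0$ for $i>p$, and let $\xi\colon k\to P$ be a morphism. Let $N$ be a module with $\pd_RN=\infty$ and let $n>\max\{p,0\}$. Then $\xi$ admits a factorization
\[
k\xrightarrow{\ \eta\ }P\otimes\Omega^{n+1}N\xrightarrow{\ g\ }P
\]
such that $hg=0$ for every morphism $h$ from $P$ to a semisimple complex.
\end{prop}

\begin{proof}
Let $L$ be the minimal free resolution of $N$, and set $L'=L_{\le n}$ and $\Omega=\Omega^{n+1}N\subseteq\m L_n$. There is an exact triangle
\[
\Omega[n]\xrightarrow{\ \delta\ }L'\longrightarrow N\longrightarrow\Omega[n+1].
\]
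Since $L_n\neq0$, we may choose a surjection $L_n\to R$. It defines a chain map $q\colon L'\to R[n]$. We have $q\delta=\lambda[n]$ for a homomorphism $\lambda\colon\Omega\to R$ with image in $\m$. Put $g=P\otimes\lambda$.

The complex $k\otimes L'$ has zero differential, so $k\otimes q$ has a section $\iota\colon k[n]\to k\otimes L'$. Set
\[
\theta=(\xi\otimes L')\iota\colon k[n]\longrightarrow P\otimes L'.
\]
Then $(P\otimes q)\theta=\xi[n]\,(k\otimes q)\iota=\xi[n]$.

The homology of $P\otimes N$ lies in degrees at most $p<n$. Hence there are no nonzero morphisms $k[n]\to P\otimes N$. It follows that $\theta=(P\otimes\delta)\,\eta[n]$ for some $\eta\colon k\to P\otimes\Omega$. Composing with $P\otimes q$ gives $\xi=g\eta$.

It remains to prove the vanishing statement. The morphism $\lambda\otimes k$ is zero on $\HH_0$ because $\lambda(\Omega)\subseteq\m$, and its target has no other homology. Thus $\lambda\otimes k=0$ in $\mathsf D(k)$, and so $g\otimes k=0$. By the adjunction
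\[
\Hom_{\mathsf D(R)}(-,k[i])\cong\Hom_{\mathsf D(k)}(-\otimes k,k[i]),
\]
composition with $g$ kills every morphism $P\to k[i]$.
\end{proof}

\begin{thm}\label{uniform}
Condition {\rm(iii)} of Theorem \ref{main} implies condition {\rm(iv)}.
\end{thm}

\begin{proof}
Take an exact triangle $K'\xrightarrow{\alpha}W\xrightarrow{\beta}K''\to K'[1]$ with $K',K''$ semisimple, and morphisms
\[
k\xrightarrow{\ \xi\ }P\xrightarrow{\ w\ }W
\]
with $w\xi\ne0$, where $P$ is a bounded complex of free modules. Choose $p,d\ge0$ such that $P_i=0$ for $i>p$ and $\HH_i(K')=0$ for $i>d$. With $G$ as in Lemma \ref{summand}, set
\[
Q=P\otimes G\qquad\text{and}\qquad n_0=p+2.
\]

Let $\pd_RN=\infty$ and $n\ge n_0$. Proposition \ref{factor} gives a factorization $\xi=g\eta$ through $P\otimes\Omega^nN$ with $\beta wg=0$. Hence $wg=\alpha f$ for some $f\colon P\otimes\Omega^nN\to K'$.

Since $\alpha f\eta=w\xi\neq0$, we have $f\eta\ne0$. Some component $k\to k[j]$ of $f\eta$ is therefore nonzero, and necessarily $0\le j\le d$. This component factors through $P\otimes\Omega^nN$. By Lemma \ref{summand}, $k[j]$ is a direct summand of
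\[
P\otimes\Omega^nN\otimes G\cong Q\otimes\Omega^nN.\qedhere
\]
\end{proof}

\section{Testing on a single complex}

Call a morphism $A\colon K_0\to K_1$ of semisimple complexes \emph{regular} if the maps
\[
\Hom(k[i],K_0)\to\Hom(k[i],K_1)\quad\text{and}\quad\Hom(K_1,k[i])\to\Hom(K_0,k[i])
\]
given by composition with $A$ are injective for all $i$. By its choice, $\zeta\colon k\to k[z]$ is regular.

\begin{lem}\label{regular}
For each perfect complex $Q$, the morphism $Q\otimes\zeta$ is a regular morphism of semisimple complexes.
\end{lem}

\begin{proof}
We may assume that $Q$ is a minimal bounded complex of free modules. Then $Q\otimes k$ is semisimple. We argue by induction on the number of nonzero terms of $Q$, the case of at most one term being clear.

Choose $t$ so that $Q'=Q_{\le t}$ and $Q''=Q/Q'$ both have fewer nonzero terms than $Q$. By minimality, the triangle $Q'\otimes k\to Q\otimes k\to Q''\otimes k\to Q'\otimes k[1]$ splits, and so does its shift by $z$. The element $\zeta$ induces a morphism between these two triangles.

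Applying $\Hom(k[i],-)$ or $\Hom(-,k[i])$ yields a morphism of short exact sequences. Its outer components are injective by induction, so its middle component is injective as well.
\end{proof}

\begin{thm}\label{test}
Let $X\xrightarrow{\beta}K_0\xrightarrow{A}K_1\to X[1]$ be an exact triangle in which $A$ is a regular morphism of semisimple complexes. If $k$ is a direct summand of $X$ in $\Dsg$, then condition {\rm(iii)} of Theorem \ref{main} holds.
\end{thm}

\begin{proof}
Choose $a\colon k\to X$ and $b\colon X\to k$ in $\Dsg$ with $ba=1$. Write $b=fs^{-1}$, where $f\colon X'\to k$ and $s\colon X'\to X$ are morphisms of $\Db$ and the cone $C$ of $s$ is perfect.

Take $n\ge0$ so large that $\Hom(C[-1],k[n])=0$, and choose $0\ne u\in E^n$. Then $uf=cs$ for some $c\colon X\to k[n]$ in $\Db$. In $\Dsg$ we obtain $c=ub$, and hence $ca=u$.

Let $r$ be the composite $K_1[-1]\to X\xrightarrow{c}k[n]$. Consecutive morphisms in an exact triangle compose to zero, so $r\circ A[-1]=0$. Regularity of $A$ gives $r=0$. Therefore $c=e\beta$ for some $e\colon K_0\to k[n]$ in $\Db$.

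Now consider the morphisms of $\Db$
\[
B=\begin{pmatrix}A\\ e\end{pmatrix}\colon K_0\longrightarrow K_1\oplus k[n]
\qquad\text{and}\qquad
v=\begin{pmatrix}0\\ u\end{pmatrix}\colon k\longrightarrow K_1\oplus k[n].
\]
In $\Dsg$ the equation $By=v$ has the solution $y=\beta a$, because $A\beta=0$ and $e\beta a=ca=u$. It has no solution in $\Db$: there $Ay=0$ forces $y=0$ by regularity, whereas $u\ne0$.

Complete $B$ to an exact triangle
\[
K_0\xrightarrow{\ B\ }K_1\oplus k[n]\xrightarrow{\ \gamma\ }W\longrightarrow K_0[1].
\]
Then $\gamma v$ is nonzero in $\Db$ and zero in $\Dsg$. By \ref{standard}(a) it factors through a perfect complex. Since $W$ is an extension of the semisimple complexes $K_0[1]$ and $K_1\oplus k[n]$, condition (iii) holds.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is obtained by taking $X=M_\zeta$.

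Assume (ii). If $M_\zeta$ is perfect, put $W=M_\zeta[1-z]$, so that there is an exact triangle
\[
k[-z]\longrightarrow k\longrightarrow W\longrightarrow k[1-z].
\]
The morphism $k\to W$ is nonzero, since $\Hom(k,k[-z])=0$. Its target is perfect, so (iii) holds. In the other case of (ii), apply Theorem \ref{test} to $X=Q\otimes M_\zeta$ and $A=Q\otimes\zeta$, which is regular by Lemma \ref{regular}. This gives (iii) again.

The implication (iii)$\Rightarrow$(iv) is Theorem \ref{uniform}.

Finally, assume (iv), and let $X$ be a nonzero object of $\Dsg$. By \ref{standard}(b) and (c), $X$ is isomorphic to a shift of $\Omega^nN$ for some module $N$ of infinite projective dimension and some $n\ge n_0$. Hence $k$ is a direct summand of $Q[i]\otimes X$ in $\Dsg$ for some $i$, which proves (i). If $Q$ is represented by a complex of free modules with $r$ nonzero terms, then $k\in\langle X\rangle_r$ by \ref{level}. As $r$ is independent of $X$, the ring $R$ is uniformly dominant.
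\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $M_\zeta$ is perfect, condition (ii) of Theorem \ref{main} holds. Otherwise, let $N$ be a module isomorphic in $\Dsg$ to a shift of $M_\zeta$. By \ref{standard}(b), the hypothesis on $N$ makes $k$ a direct summand in $\Dsg$ of a finite direct sum of shifts of $M_\zeta$. So (ii) holds with $Q$ a sum of shifts of $R$.
\end{proof}

\begin{rem}
Dominance by itself puts $k$ in the thick subcategory generated by $M_\zeta$ when this complex is not perfect. That subcategory also contains cones of arbitrary morphisms of $\Dsg$, and these are not covered by Theorem \ref{test}. This is why Question \ref{q} is not settled here. By Theorem \ref{main} and Remark \ref{linear}, over a counterexample every finite graded linear system over $E$ which is solvable in stable cohomology would already be solvable in $E$.
\end{rem}

\begin{thebibliography}{DKT}

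\bibitem[A]{A} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[AV]{AV} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. 213 (2007), 93--139.

\bibitem[DKT]{DKT} H.~Dao, T.~Kobayashi and R.~Takahashi, \emph{Burch ideals and Burch rings}, Algebra Number Theory 14 (2020), 2121--2150.

\bibitem[M]{M} A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra 110 (1996), 9--13.

\bibitem[NT]{NT} S.~Nasseh and R.~Takahashi, \emph{Local rings with quasi-decomposable maximal ideal}, Math. Proc. Cambridge Philos. Soc. 168 (2020), 305--322.

\bibitem[T1]{T1} R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), no.~9, 7259--7318.

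\bibitem[T2]{T2} R.~Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of singularity categories}, preprint, 2024.

\end{thebibliography}
\end{document}
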